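\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\BS}{\mathbb{S}}
\newcommand{\rel}[1]{\mathrel{#1}}

\title{\textbf{Menu-by-menu identification\\ and self-ordered choice models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Market shares do not say which individuals make which choices. One remedy is
to rank the individuals and assign choices by rank. \citet{yildiz} shows that
this keeps everyone within a behavioral model exactly when the model is a
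lattice. We drop the assumption that the analyst uses a ranking. We allow every
rule that assigns an individual's choice in a menu from the shares in that menu
and her own persistent characteristics, including all copula rules and logit
inversion. Some such rule keeps everyone within the model if and only if the
model is a lattice under some ranking of the alternatives in each menu. Thus,
whenever any rule works, ranking works. We also determine the models that each
copula preserves, with the original theorem as the comonotonic case. Finally, we
describe all distributions of behavior that a model-preserving rule can
recover. For the minimal self-ordered extension of rational choice, only the
ordered distribution can be recovered.
\end{abstract}

\tableofcontents

\section{Introduction}

An analyst who knows the share of each product in several markets often needs
to know how the same consumers behave across those markets. She may ask, for
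instance, where the buyers of a discontinued product go. Shares alone rarely
settle such questions, because many populations generate the same shares. The
analyst therefore adopts a behavioral model, together with a procedure that
selects one population from those that fit the data. The two must be
consistent: the selected individuals should behave as the model permits.

A prominent procedure ranks the alternatives in every menu and assigns higher
alternatives to higher individuals. It yields the unique ordered representation
of \citet{prc}. \citet{yildiz} calls a model \emph{self-ordered} if this
representation always stays within the model. His main theorem states that the
self-ordered models are the \emph{lattices}, that is, the models closed under
taking the higher, and the lower, of two types' choices in every menu.

That theorem concerns one procedure. An analyst whose model is not a lattice
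could keep the model and change the procedure. She could use a different
copula, or invert the shares in each market with logit or probit taste shocks
as in \citet{berry}, or design a procedure for her model. We study all
procedures in which an individual's choice in a menu depends only on her
persistent characteristics and on the shares in that menu. We call them
\emph{menu-by-menu rules}. We impose no ordering, monotonicity or continuity on
them. A rule \emph{preserves} a model if it assigns only admissible types
whenever the data are consistent with the model.

Our first result (Theorem~\ref{main}) shows that this freedom makes no
additional model available. Some rule preserves a model if and only if the
model is a lattice under some primitive orderings. The conclusion follows even
if the rule is only required to handle populations made of two equally frequent
types. The theorem also gives a test that refers to no ordering. Hence the
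lattice condition is necessary for menu-by-menu identification of any kind.

Our second result (Theorem~\ref{copula}) fixes the rule. For every copula, it
characterizes the models that the copula preserves. The comonotonic copula
gives back the theorem of \citet{yildiz}.

Our third result (Theorem~\ref{sharp}) asks how much the analyst's conclusions
can depend on her rule. A distribution of types is recovered by some
model-preserving rule if and only if any two of its types are comparable under
some orderings that make the model a lattice. For many models, this leaves only
the ordered representation. In such cases ordered heterogeneity follows from
the model and the menu-by-menu requirement, and need not be assumed. The next
example shows the mechanism behind the first and third results.

\begin{example}\label{ex1}\normalfont
Consumers make three yes-or-no decisions, on a base plan and on two add-ons. We
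write a type as a string of three digits in that order. The model says that an
add-on requires the base plan, so $\mu=\{000,100,110,101,111\}$. Suppose the
observed shares are $(\frac12,\frac14,\frac14)$. For each $s\in[0,\frac14]$,
the weights $\frac12,\,s,\,\frac14-s,\,\frac14-s,\,s$ on these five types fit
the data. The share $s$ of consumers who buy both add-ons is not identified.

A menu-by-menu rule names, for each product $j\in\{0,1,2\}$ and each share $t$,
the group $G_j(t)$ of consumers who buy product $j$ when its share is $t$. The
shares $(\frac14,\frac14,\frac14)$ are consistent with the model, and at those
shares the base plan and the add-ons must have the same buyers. A rule that
preserves $\mu$ therefore has $G_1(\frac14)=G_0(\frac14)=G_2(\frac14)$. At the
observed shares it must report $s=\frac14$. This is the ordered representation,
although no ranking of consumers was assumed.

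Now make the add-ons mutually exclusive by deleting $111$. The shares
$(\frac12,\frac12,0)$ and $(\frac12,0,\frac12)$ force
$G_1(\frac12)=G_0(\frac12)=G_2(\frac12)$. The shares $(1,\frac12,\frac12)$
force $G_1(\frac12)$ and $G_2(\frac12)$ to be disjoint. No rule preserves the
smaller model.
\end{example}

\subsection{Related literature}

\citet*{scrum} use single crossing to identify a random utility model, and
\citet{prc} obtain a unique ordered representation for arbitrary choice data.
The closest work is \citet{yildiz}. We use the sufficiency half of his lattice
theorem, and we extend the necessity half from the ordered representation to
all menu-by-menu rules. \citet*{cmy} introduce copulas to this problem and
identify the ordered representation with the comonotonic copula.
Theorem~\ref{copula} builds on their viewpoint. Procedures that pool data from
different menus, such as that of \citet{suleymanov} for random utility, lie
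outside our class.

In probability theory, \citet{fill} ask when a stochastically monotone family
of distributions on a partially ordered set can be realized monotonically on
one probability space. Our question has the same form, with an arbitrary model
in place of the order relation. Their counterexamples also exploit couplings
that are forced by two-point distributions.

Our combinatorial tools have precedents in graph theory and constraint
satisfaction. The classes of comparisons below are analogues of the implication
classes of \citet{gallai}, and Lemma~\ref{triangle} adapts the triangle lemma
for comparability graphs \citep{golumbic}. Similar graphs on ordered pairs are
used by \citet{takhanov} and \citet{kz}. That a consistent system of
tournaments can be replaced by linear orders is implicit in \citet*{ccj}; see
the footnote to Corollary~13 in the arXiv version of \citet{kz}. We therefore
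do not regard the purely combinatorial step (c)$\Rightarrow$(d) of
Theorem~\ref{main} as new. We prove it because Theorem~\ref{sharp} needs the
underlying decomposition. Condition (b) of Theorem~\ref{main} is related to the
symmetric fractional polymorphisms of \citet*{ktz}. To our knowledge, the
characterization of the models that rules can preserve, and of the
representations that these rules deliver, is new.

\section{Menu-by-menu rules}

Let $X$ be a finite set of alternatives and $\Omega$ a nonempty collection of
subsets of $X$, called \textbf{menus}. A \textbf{type} $c$ selects an
alternative $c(S)\in S$ from each menu, and a \textbf{model} $\mu$ is a
nonempty set of types. A \textbf{probabilistic choice function} $\rho$ gives a
distribution $\rho(S)$ on each menu. A distribution $\lambda$ over types
\textbf{represents} $\rho$ if its marginals are the $\rho(S)$. We write
$\Delta(\mu)$ for the set of all $\rho$ represented by distributions on $\mu$,
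and $\delta_x$ for the point mass at $x$.

\textbf{Primitive orderings} are strict linear orders $>_S$, one on each menu.
We write $c\trianglerighteq c'$ if $c(S)\geq_S c'(S)$ for all $S$. The join
$c\vee c'$ and the meet $c\wedge c'$ take the higher and the lower of the two
choices in every menu. A model closed under both is a \textbf{lattice}, and we
then call the $>_S$ \textbf{lattice orderings} for it. A representation is
\textbf{ordered} if its support is a $\trianglerighteq$-chain. A model $\mu$ is
\textbf{self-ordered} if every $\rho\in\Delta(\mu)$ has an ordered
representation on $\mu$.

\begin{definition}[Menu-by-Menu Rule]
A \textbf{rule} $\varphi$ consists of a probability space and, for each menu
$S$ and each distribution $p$ on $S$, a random variable $\varphi_S(p)$ on that
space with law $p$. Given $\rho$, it assigns the random type
$\varphi(\rho)=(\varphi_S(\rho(S)))_{S\in\Omega}$, and it \textbf{delivers} the
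law of $\varphi(\rho)$. It \textbf{preserves} $\mu$ if $\varphi(\rho)\in\mu$
almost surely for every $\rho\in\Delta(\mu)$.
\end{definition}

The probability space is the population, and $\varphi_S(p)$ says who chooses
what from $S$ when the shares are $p$. The delivered distribution always
represents $\rho$. The class of rules also has an axiomatic reading. Suppose a
procedure assigns a joint distribution of choices to every finite list of
markets $(S,p)$, and that dropping a market leaves the joint distribution on
the others unchanged. By Kolmogorov's extension theorem, the procedure is a
rule.

Three examples are familiar. Given primitive orderings, divide $(0,1]$ into
consecutive intervals of lengths $p(x)$, from the highest alternative to the
lowest. Let $q_S(p,u)$ be the alternative whose interval contains $u$. The
\textbf{quantile rule} is $\varphi_S(p)=q_S(p,U)$ for one uniform variable $U$.
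A \textbf{copula rule} is $\varphi_S(p)=q_S(p,U_S)$, where the $U_S$ are
uniform with any joint law. \textbf{Logit inversion} lets $\varphi_S(p)$
maximize $\log p(x)+\varepsilon_x$, where the $\varepsilon_x$ are independent
standard Gumbel variables.

We use two known facts.
\begin{itemize}
\item[(F1)] Every $\rho$ has exactly one ordered representation, and the
quantile rule delivers it (\citealp[Theorem~1]{prc};
\citealp[Section~2.1]{yildiz}). Hence $\mu$ is self-ordered if and only if the
quantile rule preserves it.
\item[(F2)] A lattice is self-ordered
\citep[Theorem~1]{yildiz}.\footnote{A standard uncrossing argument also proves
this. Number the alternatives of each menu upward, and let $f(c)$ be the sum of
the numbers of $c$'s choices. Among the representations of $\rho$ on $\mu$,
maximize the expectation of $f^2$. Moving equal mass from two incomparable
types to their join and meet would keep $\rho$ and raise this expectation.}
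\end{itemize}

\subsection{Equivalence between preservable models and lattices}

Our test uses only what the model says about two menus at a time. Let
\[
A_S=\{c(S):c\in\mu\},\qquad R_{ST}=\{(c(S),c(T)):c\in\mu\}.
\]
The model is \textbf{pairwise determined} if it contains every type $d$ such
that $(d(S),d(T))\in R_{ST}$ for all $S,T\in\Omega$.\footnote{Lattices have
this property by \citet{bp}; see also Lemma~1 of \citet{yildiz}.} A
\textbf{comparison} is a triple $(S;a,b)$ with distinct $a,b\in A_S$. Its
\textbf{reverse} is $(S;b,a)$.

\begin{definition}[Links and Reversals]
Comparisons $(S;a,b)$ and $(T;a',b')$ with $S\neq T$ are \textbf{linked} if
$(a,a')$ and $(b,b')$ belong to $R_{ST}$ and at least one of the
\textbf{cross pairs} $(a,b')$ and $(b,a')$ does not. A \textbf{reversal} is a
path of links from a comparison to its reverse.
\end{definition}

We write $\sim$ for the equivalence relation generated by links and call its
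equivalence classes \textbf{classes}. The reverses of the members of a class
$K$ form a class $K^{-1}$. Having no reversal means that $K\neq K^{-1}$ for
every $K$.

\begin{theorem}[Lattice Equivalence for Arbitrary Rules]\label{main}
For every model $\mu$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some rule preserves $\mu$.
\item Some rule satisfies $\varphi(\rho)\in\mu$ almost surely whenever $\rho$
is an equal mixture of two types in $\mu$.
\item $\mu$ is pairwise determined and has no reversal.
\item $\mu$ is a lattice under some primitive orderings.
\item $\mu$ is self-ordered under some primitive orderings.
\end{enumerate}
\end{theorem}

We first relate links to orderings and to rules. Primitive orderings
\textbf{respect links} if $a>_Sb\Leftrightarrow a'>_Tb'$ whenever $(S;a,b)$ and
$(T;a',b')$ are linked.

\begin{lemma}\label{respect}
Lattice orderings respect links. If $\mu$ is pairwise determined, then
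orderings that respect links are lattice orderings.
\end{lemma}

\begin{proof}
Suppose $a>_Sb$ and $b'>_Ta'$, and let two types realize $(a,a')$ and $(b,b')$.
Their join and meet realize both cross pairs. So in a lattice the two
comparisons are not linked.

For the second claim, take $c,c'\in\mu$ and menus $S,T$. On these two menus,
the join and the meet each coincide with $c$ or with $c'$, unless $c$ is
strictly higher in one menu and strictly lower in the other. In that case
$(S;c(S),c'(S))$ and $(T;c(T),c'(T))$ are not linked, so both cross pairs lie
in $R_{ST}$. Pairwise determination gives $c\vee c',\,c\wedge c'\in\mu$.
\end{proof}

\begin{lemma}\label{leak}
Suppose $\Pr(\varphi(\rho)\notin\mu)\leq\epsilon$ for every equal mixture
$\rho$ of two types in $\mu$. If $\mu$ is not pairwise determined, then
$\epsilon\geq\frac16$. If $\mu$ has a reversal with $L$ links, then
$\epsilon\geq\frac1{2L}$.
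\end{lemma}

\begin{proof}
For each comparison, define the event
$H(S;a,b)=\{\varphi_S(\frac12\delta_a+\frac12\delta_b)=a\}$. It has probability
$\frac12$, and its complement is $H(S;b,a)$ up to a null set.

Suppose $d\notin\mu$ has all its pairs in the sets $R_{ST}$. Take a minimal set
of menus $\BS$ on which no member of $\mu$ agrees with $d$. Then $|\BS|\geq3$.
For each $S\in\BS$, some $c_S\in\mu$ agrees with $d$ on $\BS\setminus\{S\}$,
and necessarily $c_S(S)\neq d(S)$. Put $H_S=H(S;d(S),c_S(S))$. For distinct
$S,T\in\BS$, apply the rule to the equal mixture of $c_S$ and $c_T$. On
$H_S\cap H_T$, the assigned type almost surely agrees with $d$ on all of $\BS$.
So $\Pr(H_S\cap H_T)\leq\epsilon$. The union of three of these events has
probability at least $\frac32-3\epsilon$, which gives $\epsilon\geq\frac16$.

Next let $(S;a,b)$ and $(T;a',b')$ be linked. Apply the rule to the equal
mixture of two types realizing $(a,a')$ and $(b,b')$. The events $H(S;a,b)$ and
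$H(T;a',b')$ are equally likely, so their two set differences are equally
likely. On one of these differences the assigned type realizes a missing cross
pair. Hence their symmetric difference has probability at most $2\epsilon$. A
reversal leads from an event to its complement in $L$ such steps, so
$1\leq2L\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b). Lemma~\ref{leak} with $\epsilon=0$ shows that (b)
implies (c). Section~\ref{decomp} in the Appendix proves that (c) implies (d).
Facts (F2) and (F1) give (d)$\Rightarrow$(e)$\Rightarrow$(a).
\end{proof}

The construction in Section~\ref{decomp} takes fewer than $|\mu|$ steps.
Running it and checking closure under the resulting joins and meets decides the
conditions of Theorem~\ref{main} in time polynomial in the size of the list of
types.

\section{Examples and discussion}

\subsection{Copula rules}

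Fix primitive orderings and a copula rule with uniform variables
$(U_S)_{S\in\Omega}$. Put two menus in the same \textbf{group} if $U_S=U_T$
almost surely or $U_S=1-U_T$ almost surely. Choose a reference menu $S^*$ in
each group. The \textbf{adjusted orderings} reverse $>_S$ when $U_S=1-U_{S^*}$
and keep it otherwise.

\begin{theorem}[Models Preserved by a Copula]\label{copula}
A copula rule preserves $\mu$ if and only if $\mu$ is a lattice under the
adjusted orderings and is the product of its restrictions to the groups.
\end{theorem}

\begin{proof}
Within a group, the rule agrees almost surely with the quantile rule of the
adjusted orderings, driven by $U_{S^*}$. The restriction of a lattice to a
group is a lattice. So (F1), (F2) and the product form give the \textit{if}
part.

Conversely, suppose the rule preserves $\mu$. By Theorem~\ref{main}, $\mu$ is
pairwise determined. Let $(S;a,b)$ and $(T;a',b')$ be linked. Put $V_S=U_S$ if
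$a>_Sb$ and $V_S=1-U_S$ otherwise, and define $V_T$ from $a',b'$ in the same
way. Mix two types realizing $(a,a')$ and $(b,b')$ with weights $t$ and $1-t$.
Up to null sets, the rule assigns $a$ on $\{V_S\leq t\}$ and $a'$ on
$\{V_T\leq t\}$. These events are equally likely, and the missing cross pair
makes one contain the other. They therefore coincide almost surely for every
rational $t\in(0,1)$, so $V_S=V_T$ almost surely.

It follows that $S$ and $T$ are in one group. The adjusted ordering ranks $a$
above $b$ exactly when $V_S=U_{S^*}$, and likewise at $T$. So the adjusted
orderings respect links, and $\mu$ is a lattice by Lemma~\ref{respect}.
Finally, a pair $(a,b')\in A_S\times A_T$ outside $R_{ST}$ creates a link:
choose any $a',b$ with $(a,a'),(b,b')\in R_{ST}$. Hence $R_{ST}=A_S\times A_T$
for menus in different groups, and pairwise determination gives the product
form.
\end{proof}

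The comonotonic copula has one group and no adjustment, so
Theorem~\ref{copula} then reduces to Theorem~1 of \citet{yildiz}. At the other
extreme, suppose no two of the $U_S$ are perfectly dependent, as with any
nondegenerate Gaussian copula. Then the rule preserves only the product models
$\prod_SA_S$. These are the mixture-closed models in Proposition~1 of
\citet{yildiz}.

\subsection{Approximate preservation}

Lemma~\ref{leak} bounds from below the share of the population that a rule must
place outside a model. Consider rational choice on a domain that contains the
three binary menus of some triple. On these menus a cyclic pattern is
irrational, although any two of its choices are consistent. Apply
Lemma~\ref{leak} to this restriction. For every rule there is an equal mixture
of two rational types at which at least one sixth of the assigned types are
irrational.

The other bound in Lemma~\ref{leak} weakens as reversals grow longer. This is
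unavoidable, and the rate is optimal up to a constant factor.

\begin{proposition}\label{tight}
For every odd $L\geq5$, there are a pairwise determined model $\mu$ whose
shortest reversal has $L$ links and a rule $\varphi$ such that
$\Pr(\varphi(\rho)\notin\mu)\leq\frac2{L+2}$ for all $\rho\in\Delta(\mu)$.
\end{proposition}

\begin{proof}
Arrange $L$ yes-or-no menus on a cycle, and let $\mu$ forbid two adjacent
yeses. Links join only adjacent menus, and each link exchanges yes and no. So
the shortest reversal goes once around the cycle.

Let $p$ denote a menu's share of yeses. With probability $\frac L{L+2}$, delete
a uniformly drawn edge, color the remaining path alternately, and draw a
uniform $U$. Menus of one color say yes if $U\leq p$, and menus of the other
color say yes if $U>1-p$. As an exception, an endpoint of the deleted edge says
no whenever $p\leq\frac12$. For $\rho\in\Delta(\mu)$, adjacent shares sum to at
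most one, so the resulting type is in $\mu$. With the remaining probability, a
menu says yes with probability $2p$ if $p\leq\frac12$, and with probability $p$
otherwise. The shares are correct. This is clear for $p>\frac12$, and for
$p\leq\frac12$ we have
$\frac L{L+2}\left(1-\frac2L\right)p+\frac2{L+2}\,2p=p$.
\end{proof}

\subsection{Infinite menus and domains}

In this subsection $X$ and $\Omega$ are arbitrary. We let $\Delta(\mu)$ consist
of the finite mixtures of types in $\mu$, and we define rules on finitely
supported distributions. A model is \textbf{finitely determined} if it contains
every type that agrees, on each finite set of menus, with some member of the
model. This is automatic when $\Omega$ is finite.

\begin{proposition}\label{infinite}
Theorem~\ref{main} holds for every finitely determined model. Without this
condition, (a) does not imply (d), even with countably many binary menus.
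\end{proposition}

\begin{proof}
See Section~\ref{infinitepf} in the Appendix.
\end{proof}

\section{The representations that rules can deliver}

We return to finite $X$. A model may be preserved by many rules, and we now
determine everything they can report.

\begin{definition}[Crossing]
Types $c,c'\in\mu$ \textbf{cross} if
$(S;c(S),c'(S))\sim(T;c'(T),c(T))$ for some menus $S$ and $T$.
\end{definition}

Crossing types take opposite sides in two comparisons that the model ties
together. In the five-type model of Example~\ref{ex1}, the types $110$ and
$101$ cross, because each add-on is linked to the base plan.

\begin{theorem}[Sharp Identification]\label{sharp}
Let $\mu$ satisfy the conditions of Theorem~\ref{main}, and let $\lambda$ be a
distribution on $\mu$ that represents $\rho$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some rule that preserves $\mu$ delivers $\lambda$ at $\rho$.
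\item No two types in the support of $\lambda$ cross.
\item Any two types in the support of $\lambda$ are comparable under some
lattice orderings for $\mu$, which may depend on the two types.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sharppf} in the Appendix.
\end{proof}

The difficulty is that a rule need not be continuous, so its behavior on
two-type populations seems to say nothing about richer data. The proof moves a
whole distribution along a path of links. At each step, the group of
individuals assigned to the upper alternatives stays the same. This forces a
common ranking of individuals wherever the model ties comparisons together.

The orderings in (c) must be allowed to vary with the pair. Take three
unrestricted yes-or-no menus. There are no links, so the uniform distribution
on $\{000,110,101,011\}$ can be delivered. It is not even a mixture of ordered
representations of its shares $(\frac12,\frac12,\frac12)$, since each of those
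is supported on two opposite types.

\begin{corollary}\label{unique}
Let $\mu$ be a lattice under given primitive orderings. Every rule that
preserves $\mu$ delivers the ordered representation at every
$\rho\in\Delta(\mu)$ if and only if every two incomparable types in $\mu$
cross. This holds, in particular, if the comparisons $(S;a,b)$ with $a>_Sb$
form one class.
\end{corollary}

\begin{proof}
If all incomparable types cross, every delivered support is a chain by
Theorem~\ref{sharp}. If two incomparable types do not cross, some preserving
rule delivers their equal mixture, which is not ordered. The last claim is
immediate from the definition of crossing.
\end{proof}

\subsection{The minimal extension of rational choice}

Let $\Omega$ contain all subsets of $X$ with at least two elements, and fix one
ordering $>$ of $X$. Let $\mu^*$ be the smallest lattice that contains the
rational types. By Theorem~2 of \citet{yildiz}, $\mu^*$ consists of the types
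$c$ such that, whenever $|S|\geq3$ and $x\in S$,
\begin{equation}\label{axioms}
c(S)>x\ \Rightarrow\ c(S\setminus\{x\})\geq c(S),\qquad
x>c(S)\ \Rightarrow\ c(S\setminus\{x\})\leq c(S).
\end{equation}

\begin{corollary}\label{rational}
Every rule that preserves $\mu^*$ delivers the ordered representation at every
$\rho\in\Delta(\mu^*)$. Moreover, $>$ and its reverse are the only lattice
orderings for $\mu^*$, even among menu-dependent orderings.
\end{corollary}

\begin{proof}
By Corollary~\ref{unique} and Lemma~\ref{respect}, it suffices to show that the
comparisons $(S;a,b)$ with $a>b$ form one class. Let $x\in S\setminus\{a,b\}$.
Rational types realize $(a,a)$ and $(b,b)$ on the menus $S$ and
$S\setminus\{x\}$. By \eqref{axioms}, the cross pair $(a,b)$ is missing if
$a>x$, and $(b,a)$ is missing if $x>a$. Removing alternatives one at a time
gives $(S;a,b)\sim(\{a,b\};a,b)$.

Now let $S=\{a,b,e\}$ with $a>b>e$. The comparison $(S;a,e)$ is linked to
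$(\{b,e\};b,e)$ and to $(\{a,b\};a,b)$. In both cases rational types realize
the two required pairs, while \eqref{axioms} excludes the cross pairs $(e,b)$
and $(a,b)$, respectively. So the three pairs in any triple belong to one
class. Any two pairs are connected through triples.
\end{proof}

\section{Final comments}

The lattice condition was introduced as the requirement for one method of
identification. We have shown that it is the requirement for every method that
works menu by menu. An analyst whose model has no lattice orderings must change
the model or let her inference in one menu depend on the data from others. If
the model does have lattice orderings, Theorem~\ref{sharp} tells her which
conclusions depend on her choice of rule.

Our results have limits. They do not say that other models cannot be
identified. The four-type model in Example~\ref{ex1} is identified, but only by
combining the shares from different menus. Proposition~\ref{infinite} covers
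finite mixtures, and we have not treated continuous distributions on infinite
menus. Proposition~\ref{tight} settles the rate of approximate preservation,
but not the best constant.

\section{Appendix}

\subsection{Proof that (c) implies (d) in Theorem~\ref{main}}\label{decomp}

We find a part of the model that is ordered by a single class, collapse it, and
use induction. For a class $K$, write $a\rel{K_S}b$ if $(S;a,b)\in K$.

\begin{lemma}\label{triangle}
Let $(S;a,b)\in K$, $\alpha\in\mu$ and $z=\alpha(S)$. Suppose that neither
$a\rel{K_S}z$ nor $z\rel{K_S}b$, so that in particular $z\notin\{a,b\}$. Then
for every $(T;a',b')\in K$, the alternative $z'=\alpha(T)$ differs from $a'$
and $b'$, and
\[
(T;a',z')\sim(S;a,z),\qquad (T;z',b')\sim(S;z,b).
\]
\end{lemma}

\begin{proof}
The conclusion implies the hypothesis for $(T;a',b')$. So it suffices to treat
a comparison $(T;a',b')$ that is linked to $(S;a,b)$. Write $R=R_{ST}$. Neither
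$(S;a,z)$ nor $(S;z,b)$ is linked to $(T;a',b')$, since they are not in $K$.
This gives two implications:
\[
(z,a')\in R\ \Rightarrow\ (z,b'),(b,a')\in R,\qquad
(z,b')\in R\ \Rightarrow\ (z,a'),(a,b')\in R.
\]
If either premise held, both $(a,b')$ and $(b,a')$ would lie in $R$, contrary
to the link. So $(z,a'),(z,b')\notin R$. Since $(z,z')\in R$, we get
$z'\notin\{a',b'\}$. The two missing pairs link $(S;a,z)$ to $(T;a',z')$ and
$(S;z,b)$ to $(T;z',b')$.
\end{proof}

For a class $K$, let $\BS(K)$ be the set of menus in which $K$ has a
comparison. Let $B_S(K)$ be the set of alternatives that appear in its
comparisons at $S$. This set is empty for $S\notin\BS(K)$.

\begin{lemma}\label{block}
Let $\mu$ be pairwise determined, with no reversal and with $|\mu|\geq2$. There
is a class $K$ with the following properties, where $\BS=\BS(K)$ and
$B_S=B_S(K)$.
\begin{enumerate}[label=(\roman*)]
\item Each type in $\mu$ chooses from $B_S$ either at every $S\in\BS$ or at
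none. Let $M$ be the set of types of the first kind.
\item If $\alpha,\beta\in M$, the type equal to $\alpha$ on $\BS$ and to
$\beta$ elsewhere is in $M$.
\item $K_S$ is a strict linear order on $B_S$ for each $S\in\BS$.
\item The set $N$ of restrictions to $\BS$ of types in $M$ is a lattice under
these orders.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (i) and (ii) for every class $K$. Suppose the hypothesis of
Lemma~\ref{triangle} holds for $\alpha$ and some comparison in $K$. Then
$\alpha(T)\notin B_T$ for all $T\in\BS$. If it holds for no comparison in $K$,
then $\alpha(T)\in B_T$ for all $T\in\BS$. This proves (i). It also shows that
\begin{equation}\label{negtrans}
a\rel{K_S}b\ \text{ and }\ z\in B_S\quad\Longrightarrow\quad
a\rel{K_S}z\ \text{ or }\ z\rel{K_S}b.
\end{equation}

For (ii), let $a\rel{K_S}b$ and $T\notin\BS$. Since $(S;a,b)$ is linked to no
comparison at $T$, the alternatives $a$ and $b$ have the same partners in
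$R_{ST}$. By \eqref{negtrans}, all members of $B_S$ have the same partners.
Thus $(\alpha(S),\beta(T))\in R_{ST}$, and pairwise determination gives (ii).

Write $M(K)$ for the set $M$ of the class $K$. Comparisons exist because
$|\mu|\geq2$, so we can choose $K$ to minimize $|M(K)|$. The relation $K_S$ is
asymmetric because there is no reversal. Together with \eqref{negtrans}, this
makes it transitive. Suppose that distinct $a,z\in B_S$ are unrelated by $K_S$,
and let $J$ be the class of $(S;a,z)$. Then $J\neq K,K^{-1}$. Choose $b$
related to $a$ by $K_S$ in either direction. By \eqref{negtrans}, the
comparisons $(S;a,b)$ and $(S;z,b)$ are both in $K$ or both in $K^{-1}$. Apply
Lemma~\ref{triangle} to $(S;a,z)\in J$ and a type that chooses $b$ from $S$.
For every $(S;a',z')\in J$, it shows that $a'$ and $z'$ differ from $b$ and are
related to $b$ by $K_S$ in some direction. So
$B_S(J)\subseteq B_S\setminus\{b\}$, and $M(J)\subsetneq M(K)$. This
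contradiction proves (iii).

For (iv), take $\alpha,\beta\in M$. Let $\gamma$ be their join, or their meet,
on $\BS$, and let it equal $\alpha$ elsewhere. For $S,T\in\BS$, the argument of
Lemma~\ref{respect} gives $(\gamma(S),\gamma(T))\in R_{ST}$, because no
comparison in $K$ is linked to one in $K^{-1}$. For the other pairs of menus,
use (ii). Hence $\gamma\in M$.
\end{proof}

Fix such a class $K$ and some $\iota\in N$. Let $\pi_S$ send every alternative
of $B_S$ to $\iota(S)$ and fix the other alternatives. Let $\pi$ apply these
maps menu by menu, and define the \textbf{reduced model} $\mu'=\pi(\mu)$. By
Lemma~\ref{block}(i) and (ii), $\mu'$ is the set of types in $\mu$ that $\pi$
fixes. Since $|N|\geq2$, we have $|\mu'|<|\mu|$.

\begin{lemma}\label{reduce}
The reduced model has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mu'$ is pairwise determined, and its links are links of $\mu$. In
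particular, it has no reversal.
\item The map $\pi$ sends each link of $\mu$ outside $K\cup K^{-1}$ to a link
of $\mu'$.
\item A type $d$ is in $\mu$ if $\pi(d)\in\mu'$ and either $\pi(d)\notin M$ or
$d|_{\BS}\in N$.
\item Take lattice orderings for $\mu'$. In each $S\in\BS$, place $B_S$ as an
interval at the position of $\iota(S)$. Order all these intervals by $K$, or
all by $K^{-1}$. The result is a family of lattice orderings for $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs realized by $\mu'$ are exactly the pairs in $R_{ST}$ that $\pi$
fixes. This gives (i).

For (ii), let $(S;a,b)$ and $(T;a',b')$ be linked and outside $K\cup K^{-1}$.
Reversing both if necessary, assume $(a,b')\notin R_{ST}$. It suffices to show
that $(\pi_Sa,\pi_Tb')\notin R_{ST}$. This is clear if $a\notin B_S$ and
$b'\notin B_T$. We cannot have both $a\in B_S$ and $b'\in B_T$. Indeed,
$(a,a')\in R_{ST}$ would then give $a'\in B_T$, and so
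$(T;a',b')\in K\cup K^{-1}$. Suppose $a\in B_S$ and $b'\notin B_T$. A type
realizing $(\iota(S),b')$ would lie in $M$, which forces $T\notin\BS$.
Lemma~\ref{block}(ii) would then give $(a,b')\in R_{ST}$, a contradiction. The
remaining case is symmetric.

For (iii), if $\pi(d)\in\mu'\setminus M$, then $d=\pi(d)$. Otherwise apply
Lemma~\ref{block}(ii).

For (iv), take $c,c'\in\mu$. Each $\pi_S$ is weakly increasing, so
$\pi(c\vee c')=\pi(c)\vee\pi(c')\in\mu'$. Suppose this type is in $M$. Then
$c\vee c'$ chooses from $B_S$ at every $S\in\BS$. If only one of $c,c'$ is in
$M$, the join agrees with that type on $\BS$. If both are, its restriction to
$\BS$ is in $N$ by Lemma~\ref{block}(iv). Now (iii) gives $c\vee c'\in\mu$.
Meets are treated in the same way.
\end{proof}

A model with one type is a lattice. Induction on $|\mu|$, using
Lemma~\ref{reduce}(i) and (iv), proves that (c) implies (d). \qed

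\subsection{Proof of Theorem~\ref{sharp}}\label{sharppf}

The theorem is trivial if $|\mu|=1$. We argue by induction on $|\mu|$ and keep
the notation of Section~\ref{decomp}. Inequalities within $B_S$ refer to $K_S$.
The main step is the following lemma.

\begin{lemma}\label{rigid}
Suppose $\varphi$ preserves $\mu$ and delivers $\lambda$ at
$\rho\in\Delta(\mu)$. Then the restrictions to $\BS$ of the types in
$M\cap\operatorname{supp}\lambda$ form a chain in $N$.
\end{lemma}

\begin{proof}
Let $m=\lambda(M)$, and assume $m>0$. We hold fixed the part of $\lambda$
outside $M$, and write $r_S$ for its marginal at $S$. For $S\in\BS$, a measure
$\nu$ of mass $m$ on $B_S$, and $x\in B_S$, define
\[
Y_S(\nu)=\varphi_S(r_S+\nu),\qquad
E(S,\nu,x)=\{Y_S(\nu)\in B_S\text{ and }Y_S(\nu)\geq x\}.
\]
This event has probability $\nu(\{y:y\geq x\})$. Relations between events are
understood up to null sets.

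For $S,T\in\BS$, put $Q_{ST}=R_{ST}\cap(B_S\times B_T)$. This set is a
projection of $N$, so it is closed under coordinatewise maxima and minima.
Suppose $\nu$ and $\nu'$ are the marginals of a measure of mass $m$ on
$Q_{ST}$. Lift that measure to $M$ and add the fixed part of $\lambda$. This
gives a distribution on $\mu$. By preservation and Lemma~\ref{block}(i), almost
surely
\begin{equation}\label{couple}
(Y_S(\nu),Y_T(\nu'))\in Q_{ST},\quad\text{or else}\quad
Y_S(\nu)\notin B_S\text{ and }Y_T(\nu')\notin B_T.
\end{equation}

\medskip\noindent\textbf{Step 1 (The event depends only on its probability).}
Fix $t\in[0,m]$. A \emph{state} is a comparison $(S;a,b)\in K$ together with a
measure $\nu$ on $B_S$ that has mass $t$ on $\{x\geq a\}$, mass $m-t$ on
$\{x\leq b\}$, and no other mass. Its event is $E(S,\nu,a)$. We show that all
states have the same event.

Let $(T;a',b')$ be linked to $(S;a,b)$. Each $x\geq a$ has a partner
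$f(x)\geq a'$ in $Q_{ST}$: take any pair $(x,y)\in Q_{ST}$ and join it with
$(a,a')$. Similarly, each $x\leq b$ has a partner $f(x)\leq b'$. Let $\nu'$ be
the image of $\nu$ under $f$. Then $(T;a',b')$ and $\nu'$ form a state, and
\eqref{couple} applies.

Suppose the missing cross pair is $(a,b')$. Then $Q_{ST}$ contains no $(x,y)$
with $x\geq a$ and $y\leq b'$, since
\[
\bigl((x,y)\wedge(a,a')\bigr)\vee(b,b')=(a,b').
\]
As $\nu'$ has no mass strictly between $b'$ and $a'$, \eqref{couple} gives
$E(S,\nu,a)\subseteq E(T,\nu',a')$. If the missing pair is $(b,a')$,
interchanging the two menus gives the opposite inclusion. Both events have
probability $t$, so they are equal.

Fix $S_0\in\BS$, and let $a_0$ and $b_0$ be the highest and lowest elements of
$B_{S_0}$. From any state, follow a path of links to $(S_0;a_0,b_0)$. The only
state at that comparison has $\nu=t\delta_{a_0}+(m-t)\delta_{b_0}$. Call its
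event $E_t$. Now take any $S\in\BS$, any $\nu$ of mass $m$ on $B_S$, and any
$x$ that is not lowest in $B_S$. Using the alternative just below $x$ as $b$,
we obtain
\begin{equation}\label{canonical}
E(S,\nu,x)=E_t,\qquad\text{where } t=\nu(\{y:y\geq x\}).
\end{equation}

\medskip\noindent\textbf{Step 2 (The events are nested).}
We show that either $N$ is a chain or $E_t\subseteq E_s$ whenever
$0\leq t\leq s\leq m$. If some $B_S$ contains three alternatives $x>y>z$, apply
\eqref{canonical} to $\nu=t\delta_x+(s-t)\delta_y+(m-s)\delta_z$. This gives
$E_t=E(S,\nu,x)\subseteq E(S,\nu,y)=E_s$.

Otherwise $B_S=\{a_S,b_S\}$ with $a_S>b_S$ for all $S\in\BS$, and the links of
$K$ connect these menus. If every link misses both cross pairs, $N$ consists of
$(a_S)_S$ and $(b_S)_S$, and is a chain. If not, there are $S,T$ with
$Q_{ST}=\{(a_S,a_T),(b_S,a_T),(b_S,b_T)\}$. Give these pairs the masses $t$,
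$s-t$ and $m-s$. Then \eqref{couple} and \eqref{canonical} give
$E_t\subseteq E_s$.

\medskip\noindent\textbf{Step 3 (Conclusion).}
Suppose $c,c'\in M\cap\operatorname{supp}\lambda$ satisfy $c(S)>c'(S)$ and
$c'(T)>c(T)$ for some $S,T\in\BS$. Then $N$ is not a chain. Let $\nu$ and
$\nu'$ be the restrictions of $\rho(S)$ to $B_S$ and of $\rho(T)$ to $B_T$. The
events $E(S,\nu,c(S))$ and $E(T,\nu',c'(T))$ are nested, by \eqref{canonical}
and Step~2. But $\{\varphi(\rho)=c\}$ lies in the first and not the second,
while $\{\varphi(\rho)=c'\}$ lies in the second and not the first. Both have
positive probability, a contradiction.
\end{proof}

\begin{lemma}\label{down}
If $c,c'\in\mu$ do not cross, then $\pi(c)$ and $\pi(c')$ do not cross in
$\mu'$.
\end{lemma}

\begin{proof}
If $c,c'\in M$, then $\pi(c)$ and $\pi(c')$ agree on $\BS$ and coincide with
$c$ and $c'$ elsewhere. By Lemma~\ref{reduce}(i), a crossing in $\mu'$ would be
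a crossing of $c$ and $c'$. Otherwise at most one of the two types is in $M$.
Changing $\iota$ only relabels one alternative in each menu of the reduced
model, so it does not affect whether $\pi(c)$ and $\pi(c')$ cross. Choose
$\iota$ so that $\pi$ fixes both types, and apply Lemma~\ref{reduce}(i) again.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Let $\varphi$ preserve $\mu$ and deliver $\lambda$ at $\rho$. Suppose
$c,c'\in\operatorname{supp}\lambda$ cross. Lemma~\ref{rigid} rules out a
crossing within $K$ or $K^{-1}$. So $\pi(c)$ and $\pi(c')$ cross in $\mu'$, by
Lemma~\ref{reduce}(ii). We construct a rule that preserves $\mu'$ and delivers
the image of $\lambda$ under $\pi$. This contradicts the induction hypothesis.

Let $\kappa$ be the law of the restriction to $\BS$ under $\lambda(\cdot\mid M)$,
with $\kappa=\delta_\iota$ if $\lambda(M)=0$. Let $p$ be a distribution on
$\pi_S(A_S)$. For $S\in\BS$, obtain $e_S(p)$ by spreading the mass
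$p(\iota(S))$ over $B_S$ according to the marginal of $\kappa$. For
$S\notin\BS$, let $e_S(p)=p$. Define
\[
\varphi'_S(p)=\pi_S\bigl(\varphi_S(e_S(p))\bigr),
\]
and put $\varphi'_S=\varphi_S$ at all other distributions. Then $\varphi'_S(p)$
has law $p$. If $\rho'\in\Delta(\mu')$, then $e(\rho')\in\Delta(\mu)$. To see
this, take a representation on $\mu'$ and redraw from $\kappa$ the restriction
to $\BS$ of each type in $M$, as Lemma~\ref{block}(ii) allows. So $\varphi'$
preserves $\mu'$. Finally, write $\pi\rho$ for the image of $\rho$. Then
$e(\pi\rho)=\rho$, so $\varphi'(\pi\rho)=\pi(\varphi(\rho))$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
By Lemma~\ref{down} and the induction hypothesis, some rule $\varphi'$
preserves $\mu'$ and delivers the image of $\lambda$ at $\pi\rho$. Enlarge the
probability space so that it carries a random type $\xi$ with law $\lambda$ and
$\pi(\xi)=\varphi'(\pi\rho)$ almost surely. Let $F_0=\{\xi\in M\}$.

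Given $F_0$, the restriction of $\xi$ to $\BS$ is supported on a chain, by (b).
By (F1), after a further enlargement there is a variable $V_0$, uniform
conditional on $F_0$, such that almost surely on $F_0$
\[
\xi(S)=q_S\bigl(\rho(S)(\cdot\mid B_S),V_0\bigr)\qquad\text{for all }S\in\BS.
\]
Here quantiles refer to $K_S$. If $F_0$ is null, $V_0$ is not needed. Let $V$
be a uniform variable independent of everything else.

For $S\notin\BS$, and for distributions not supported on $A_S$, put
$\varphi_S=\varphi'_S$. For $S\in\BS$ and $p$ supported on $A_S$, consider the
event
\[
F=\{\varphi'_S(\pi_Sp)=\iota(S)\},
\]
which has probability $p(B_S)$. Off $F$, or if $F$ is null, put
$\varphi_S(p)=\varphi'_S(\pi_Sp)$. Otherwise, on $F$, put
$\varphi_S(p)=q_S(p(\cdot\mid B_S),W)$, where $W=V_0$ if $F=F_0$ almost surely
and $W=V$ if not. In both cases $W$ is uniform conditional on $F$, so
$\varphi_S(p)$ has law $p$.

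Take any $\tilde\rho\in\Delta(\mu)$. Then
$\pi(\varphi(\tilde\rho))=\varphi'(\pi\tilde\rho)\in\mu'$ almost surely. By
Lemma~\ref{block}(i), the events $F$ of the different menus in $\BS$ all equal
$\{\varphi'(\pi\tilde\rho)\in M\}$ almost surely. These menus therefore use the
same variable $W$. If $F$ is not null, the conditional distributions
$\tilde\rho(S)(\cdot\mid B_S)$ form an element of $\Delta(N)$, and $N$ is a
lattice. By (F1) and (F2), the restriction of $\varphi(\tilde\rho)$ to $\BS$
lies in $N$ almost surely on $F$. Lemma~\ref{reduce}(iii) gives
$\varphi(\tilde\rho)\in\mu$ almost surely. Thus $\varphi$ preserves $\mu$. At
$\tilde\rho=\rho$ we have $F=F_0$, so $\varphi(\rho)=\xi$ almost surely.
\end{proof}

\begin{proof}[Proof that (b) and (c) are equivalent]
Lattice orderings respect links, so crossing types are incomparable under all
of them. Conversely, suppose $c$ and $c'$ do not cross. By Lemma~\ref{down} and
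the induction hypothesis, applied to the equal mixture of $\pi(c)$ and
$\pi(c')$, these two types are comparable under some lattice orderings for
$\mu'$. Say $\pi(c)\trianglerighteq\pi(c')$. If $c,c'\in M$, their restrictions
to $\BS$ are comparable under $K$, because they do not cross. In that case
choose between $K$ and $K^{-1}$ in Lemma~\ref{reduce}(iv) so that $c$ is weakly
higher on $\BS$. Otherwise choose either. The resulting lattice orderings for
$\mu$ satisfy $c\trianglerighteq c'$.
\end{proof}

\subsection{Proof of Proposition~\ref{infinite}}\label{infinitepf}

Let $\mu$ be finitely determined. The implications (e)$\Rightarrow$(a)$\Rightarrow$(b)
are unchanged. So is (b)$\Rightarrow$(c), because the set $\BS$ in
Lemma~\ref{leak} can be taken finite.

Assume (c). Select one class from each pair $\{K,K^{-1}\}$, and say that $a$
beats $b$ in $S$ if $(S;a,b)$ lies in a selected class. Toss one fair coin. At
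each distribution $\frac12\delta_a+\frac12\delta_b$, choose the winner on heads
and the loser on tails. At other distributions use any variable with the right
law. The proof of Lemma~\ref{respect} uses neither finiteness nor transitivity,
so this rule satisfies (b).

Assume (b), and take finitely many links. Choose a finite set $\Omega'$ that
contains their menus, and finitely many types that witness them. Let $A'_S$ be
the set of choices of these types at $S\in\Omega'$. The finite model
\[
\{c|_{\Omega'}:c\in\mu,\ c(S)\in A'_S\text{ for all }S\in\Omega'\}
\]
satisfies (b), and the given links are links of it. By Theorem~\ref{main} and
Lemma~\ref{respect}, some orderings respect these links. By the compactness
theorem of propositional logic, some primitive orderings respect all links.
Since (c) also holds, Lemma~\ref{respect} gives (d).

Assume (d), and let $\rho$ be a mixture of $c_1,\dots,c_k\in\mu$. The menus fall
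into finitely many kinds according to how they rank $c_1(S),\dots,c_k(S)$.
Joins and meets of these types act in the same way on menus of the same kind.
Applying (F2) to the lattice they generate, restricted to one menu of each
kind, gives (e).

For the last claim, take menus indexed by $\mathbb N$, each with alternatives
labeled $0$ and $1$. Let $\mu$ consist of the sequences in which the frequency
of ones converges. By the strong law of large numbers, the rule that draws
independently across menus preserves $\mu$. Suppose $\mu$ were a lattice under
some orderings, and let $D$ be the set of menus that rank $1$ above $0$. The
indicator of $D$ is the join of the two constant sequences, so $D$ has a
density $\theta$. Exchanging the labels if necessary, assume $\theta>0$. Let
$c$ be the indicator of every second element of $D$. Let $c'$ alternate between
$c$ and $\mathbf 1_D-c$ on successive intervals of rapidly growing length. Both
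sequences have frequency $\theta/2$. The frequency of ones in $c\vee c'$
oscillates between $\theta/2$ and $\theta$, so $c\vee c'\notin\mu$, a
contradiction. \qed

\end{document}
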